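\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A Short Proof of Strichartz Estimates and GWP in 1D]{A Short Proof of Strichartz Estimates and Small-Mass Global Well-posedness for the Periodic Quintic NLS in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Skouloudis and Yu: the lossless $L^6_{t,x}$ Strichartz estimate on the circle for logarithmically short times, and small-mass global well-posedness of the quintic NLS in $H^s(\T)$ for every $s>0$. The estimate is obtained on the optimal time scale $1/\log N$, first reached by Xu, Yang and Zhang. We cut the frequencies into intervals according to mass rather than length. Each superlevel set is then controlled by a single square function, through Plancherel's theorem and the Vitali covering lemma. Global well-posedness follows from an $L^2$ stability bound for smooth solutions and Bourgain's local theory.
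\end{abstract}
\maketitle

\section{Introduction}
Let $\T=\R/(2\pi\Z)$ and $\mu\in\{1,-1\}$. This paper concerns the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\partial_x^2u=\mu|u|^4u,\\
u(\cdot,0)=u_0\in H^s(\T).
\end{cases}\tag{NLS}
\end{equation}
Its smooth solutions conserve the mass $\norm{u(t)}_2^2$ and the energy
\[
E(u(t))=\frac12\norm{\partial_xu(t)}_2^2+\frac\mu6\norm{u(t)}_6^6.
\]
We write $S(t)=e^{it\partial_x^2}$ and understand solutions through Duhamel's formula. \emph{Global well-posedness} at $u_0$ means that for every $T>0$, all data in some $H^s$ ball around $u_0$ have solutions in $C([0,T];H^s)$, which are unique in the class given by the local theory (see \S\ref{sec:local}) and depend uniformly continuously on the data.

Our purpose is to give elementary proofs of two known theorems. The first is linear.

\begin{theorem}\label{thm:str}
There is an absolute constant $C$ such that for every finite set $\Lambda\subset\Z$, every $T>0$ and every $\phi$ with $\supp\hat\phi\subset\Lambda$,
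\[
\norm{S(t)\phi}_{L^6(\T\times[0,T])}^6\le C\bigl(1+T\log(2+\#\Lambda)\bigr)\norm{\phi}_2^6.
\]
In particular, if $N\ge3$ and $\supp\hat\phi\subset[-N,N]$, then
\begin{equation}\label{eq:lossless}
\norm{S(t)\phi}_{L^6(\T\times[0,T])}\lesssim\norm{\phi}_2
\end{equation}
for all $T\le1/\log N$.
\end{theorem}

This contains \cite[Theorem 1.1]{SY}, which is \eqref{eq:lossless} for $T=(\log N)^{-C}$ with a large constant $C$. The second statement is \cite[Theorem 1.2]{SY}.

\begin{theorem}\label{thm:gwp}
There is an absolute constant $\delta>0$ such that, for either sign $\mu$ and every $s>0$, the problem \eqref{NLS} is globally well-posed at every $u_0\in H^s(\T)$ with $\norm{u_0}_2\le\delta$.
\end{theorem}

\subsection{Context and previous work}
Bourgain \cite{Bo} proved the $L^6$ estimate over a full period with a loss of $N^\epsilon$ and deduced local well-posedness for $s>0$. He also showed that the loss is at least $(\log N)^{1/6}$, so the time scale in \eqref{eq:lossless} cannot be improved. Guth, Maldague and Wang \cite{GMW} reduced the loss to a power of $\log N$ by the high--low method, and Guo, Li and Yung \cite{GLY} lowered the power by working $p$-adically. The sharp power was obtained by Deng, Fan, Guo, Guo and Luo \cite{DFGGL} and by Li and Yung \cite{LY}; see also Wei \cite{Wei}. These results concern a full period, and \cite{DFGGL} points out that its method does not appear to give \eqref{eq:lossless} for $T=1/\log N$.

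On short intervals, \eqref{eq:lossless} was proved for $T=N^{-1}$ by Burq, G\'erard and Tzvetkov \cite{BGT} and for $T=N^{-131/208}$ by McConnell \cite{Mc}. Skouloudis and Yu \cite{SY} reached $T=(\log N)^{-C}$. They start from the wave envelope estimate of Guth and Maldague \cite{GM}, and remove its logarithmic loss with two further high--low estimates and a broad--narrow analysis across many scales. They then derive Theorem~\ref{thm:gwp} by the $I$-method.

Theorem~\ref{thm:str} in the form above is due to Xu, Yang and Zhang \cite[Theorem 1.2(i)]{XYZ}, and theirs is the closest work to this one. Their proof truncates wave packets at a sequence of scales, smooths each cutoff along the packet trajectories, and controls the resulting errors in a quartic identity of Du. It concludes with a summation over coefficient sizes and a Whitney summation. They also prove an inverse theorem and treat large mass, neither of which is attempted here. That the time scale $1/\log N$ makes the $I$-method unnecessary was discovered by Herr and Kwak \cite{HK} for the cubic equation on $\T^2$. The nonlinear arguments of \cite{HK,SY,XYZ} all take place in the spaces $Y^s$.

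\subsection{Proof outline}
Consider two free waves of unit mass with separated frequencies, and the set $U_q$ where both are much larger than $\sqrt q$. Cut their frequencies into $O(q)$ intervals $\tau$, each of which has mass at most $1/q$ or is a single point. The lengths of these intervals may vary wildly. Let $g=\sum_\tau|u_\tau|^2$.

Around a point of $U_q$, take the largest box on which the average of $g$ is twice its mean. If this box has width $r$, the intervals shorter than $1/r$ contribute only $O(\sqrt q)$ on it, by Cauchy--Schwarz. The longer intervals are orthogonal on the box, so the bilinear $L^2$ estimate controls their contribution. A covering argument now bounds $q^2|U_q|$ by the variance of $g$. Since $g$ is an explicit trigonometric polynomial, Parseval's identity estimates this variance. One more partition by mass, with $q=216$, passes from two separated waves to a single wave.

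Several of these ideas are borrowed. Comparing a square function with its mean, and applying a C\'ordoba-type bilinear estimate \cite{Co} at a stopping scale, is the high--low scheme of \cite{GMW}. Stopping squares and orthogonality in time at each spatial frequency are used in \cite{XYZ}. The last step is a broad--narrow argument in the sense of Bourgain and Guth \cite{BG}, with unbalanced amplitudes absorbed by the best constant as in \cite{DFGGL,XYZ}. Partitions by mass are familiar from the proof of the Christ--Kiselev lemma \cite{CK}. Our contribution is the observation that one such partition of the frequencies replaces the whole pruning of wave packets. No iteration over scales, pigeonholing of coefficients or decoupling theorem is then needed.

For Theorem~\ref{thm:gwp} we approximate the data by trigonometric polynomials, in the manner of Bona and Smith \cite{BS}. By Theorem~\ref{thm:str}, the $L^2$ distance between the solutions with cutoffs $N$ and $2N$ grows at most like $N^{\kappa t}$. It is initially $O(N^{-s})$. The approximations therefore converge in a weaker Sobolev space, up to a time that depends only on $s$, and persistence of regularity recovers $H^s$. Estimates that lose regularity in this way go back to work on the Euler equations \cite{Yu,BC}.

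\subsection{Organization of the paper}
Section~\ref{sec:setup} contains three elementary lemmas, and Section~\ref{sec:str} proves Theorem~\ref{thm:str}. Section~\ref{sec:forced} adds a forcing term, and Section~\ref{sec:gwp} proves Theorem~\ref{thm:gwp}. Beyond textbook facts, we quote only the Christ--Kiselev lemma and Bourgain's local theory, and these only for Theorem~\ref{thm:gwp}.

\subsection{Notation}
The notation $X\lesssim Y$ stands for $X\le CY$, where $C$ is absolute unless a subscript shows otherwise, and $X\sim Y$ stands for $X\lesssim Y\lesssim X$. An interval of frequencies is a finite nonempty set of consecutive integers. Cardinality is denoted by $\#$ and Lebesgue measure by $|\cdot|$. The dyadic numbers are $1,2,4,\dots$, and $P_N$ is the Fourier projection onto $[-N,N]$.

\section{Geometric Setup and Preliminary Lemmas}\label{sec:setup}

\begin{definition}
A \emph{wave} is a finite sum $u(x,t)=\sum_na_ne^{i(nx-n^2t)}$. Its \emph{frequencies} are the integers $n$ with $a_n\ne0$. For $A\subset\Z$, let $u_A$ be the part of the sum with $n\in A$. Put $m_n=|a_n|^2$, and call $m(A)=\sum_{n\in A}m_n$ the \emph{mass} of $A$. A \emph{unit wave} is one with $m(\Z)=1$.
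\end{definition}

\begin{lemma}[Partition by mass]\label{lem:part}
Let $u$ be a unit wave with frequencies in an interval $I$, and let $q\ge1$. There is a partition $\mathcal P_q$ of $I$ into at most $3q$ intervals, each of which is a single point or has mass at most $1/q$.
\end{lemma}

\begin{proof}
Among the partitions into intervals of these two kinds, choose one with the fewest members. Any two neighbors have total mass greater than $1/q$, since otherwise they could be merged. Hence there are at most $2q+1$ members.
\end{proof}

We fix such a partition for each $q$, call its members \emph{caps}, and set
\[
g_q=\sum_{\tau\in\mathcal P_q}|u_\tau|^2.
\]
At every time, $g_q$ has mean $1$ over $\T$.

\begin{lemma}[Variance]\label{lem:var}
For every bounded time interval $J$ and every integer $k\ge0$,
\[
\sum_{\substack{q\le2^k\\ q\text{ dyadic}}}q\int_{\T\times J}(g_q-1)^2\lesssim1+(k+1)|J|.
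\]
\end{lemma}

\begin{proof}
Write $n\sim_qn'$ if $n$ and $n'$ are frequencies of $u$ in the same cap of $\mathcal P_q$. Then
\[
g_q-1=\sum_{d\ne0}e^{i(dx-d^2t)}\sum_{n:\,n\sim_qn+d}a_{n+d}\overline{a_n}\,e^{-2indt}.
\]
The inner sum has period $\pi/|d|$, and $J$ is covered by full periods of total length at most $|J|+\pi/|d|$. Parseval's identity in $x$, and then in $t$, gives
\begin{equation}\label{eq:parseval}
\int_{\T\times J}(g_q-1)^2\le4\pi\sum_{\substack{n<n'\\ n\sim_qn'}}\Bigl(|J|+\frac{\pi}{n'-n}\Bigr)m_nm_{n'}.
\end{equation}
A cap with more than one point has mass at most $1/q$, so the products $m_nm_{n'}$ in \eqref{eq:parseval} add up to at most $1/q$. After multiplying by $q$ and summing, the terms containing $|J|$ thus contribute $O((k+1)|J|)$.

For the other terms, put $m[n,n']=m_n+\dots+m_{n'}$. If $n<n'$ and $n\sim_qn'$, then $q\le1/m[n,n']$. The dyadic $q$ with this property add up to at most $2/m[n,n']$. It therefore suffices to bound the following sum over frequencies of $u$:
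\[
\sum_{n<n'}\frac{2m_nm_{n'}}{(n'-n)\,m[n,n']}
\le\sum_{n<n'}\frac{m_{n'}}{(n'-n)^2}+\sum_nm_n^2\sum_{n'>n}\frac{m_{n'}}{m[n,n']^2}.
\]
The first sum on the right is at most $\pi^2/6$. In the second,
\[
\frac{m_{n'}}{m[n,n']^2}\le\frac1{m[n,n'-1]}-\frac1{m[n,n']},
\]
so the sum over $n'$ is at most $1/m_n$, and the total is at most $\sum_nm_n=1$.
\end{proof}

The third lemma collects standard local estimates. Fix $D\ge1$. For $z=(x_0,t_0)$ and $r>0$, define the \emph{box}
\[
B=B(z,r)=z+[-r,r]\times[-r/D,r/D]\subset\R^2,
\]
and write $cB=B(z,cr)$. Boxes are the balls of the norm $\max(|x|,D|t|)$. Choose a Schwartz function $\eta$ on $\R^2$ with $|\eta|\ge1$ on $[-5,5]^2$ and $\supp\hat\eta\subset[-1,1]^2$. Regarding waves as functions on $\R^2$, set
\[
\eta_B(x,t)=\eta\Bigl(\frac{x-x_0}r,\frac{D(t-t_0)}r\Bigr),\qquad
\norm{v}_B^2=\frac1{|B|}\int_{\R^2}|\eta_Bv|^2.
\]

\begin{lemma}[Local estimates]\label{lem:local}
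Let $B=B(z,r)$, and let $v,v_1,v_2$ be waves with frequencies in $[-3D,3D]$.
\begin{enumerate}
\item[(a)] If $\tau$ is an interval with $\#\tau\le1/r$, then $|v_\tau|\lesssim\norm{v_\tau}_B$ on $5B$.
\item[(b)] For disjoint intervals $\tau$ with $\#\tau>1/r$, we have $\norm{\sum_\tau v_\tau}_B^2\le3\sum_\tau\norm{v_\tau}_B^2$.
\item[(c)] If $v_1,v_2$ have frequencies in intervals $I_1,I_2\subset[-3D,3D]$ with $\dist(I_1,I_2)\ge D$, then
\[
\int_{5B}|v_1v_2|^2\lesssim|B|\,\norm{v_1}_B^2\norm{v_2}_B^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a set of integers $A\subset[-3D,3D]$, the Fourier transform of $\eta_Bv_A$ is supported in
\[
\Gamma_A=\{(n,-n^2):n\in A\}+B^*,\qquad B^*=[-1/r,1/r]\times[-D/r,D/r].
\]
Since $|n^2-n'^2|\le6D|n-n'|$ on $A$, we have
\begin{equation}\label{eq:area}
|\Gamma_A|\lesssim D/r^2\sim|B|^{-1}\quad\text{whenever }\operatorname{diam}A\lesssim1/r.
\end{equation}
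Part (a) follows from \eqref{eq:area} by Fourier inversion, Cauchy--Schwarz and Plancherel.

In (b), a real interval of length $2/r$ meets at most three of the $\tau$. The Fourier supports of the functions $\eta_Bv_\tau$ therefore overlap at most three times, and Plancherel gives the claim.

For (c), Plancherel and Cauchy--Schwarz in the convolution integral give
\[
\norm{\eta_Bv_1\cdot\eta_Bv_2}_2^2\lesssim\sup_{\zeta\in\R^2}|\Gamma_{I_1}\cap(\zeta-\Gamma_{I_2})|\;\norm{\eta_Bv_1}_2^2\norm{\eta_Bv_2}_2^2.
\]
Fix $\zeta$, and consider the pairs $(n_1,n_2)\in I_1\times I_2$ with $(n_1+n_2,-n_1^2-n_2^2)\in\zeta+2B^*$. The intersection above lies in $\Gamma_A$, where $A$ is the set of their first entries. Over these pairs, $n_1+n_2$ varies by $O(1/r)$, and
\[
(n_1-n_2)^2=2(n_1^2+n_2^2)-(n_1+n_2)^2
\]
varies by $O(D/r)$. As $n_1-n_2$ has a fixed sign and modulus at least $D$, it varies by $O(1/r)$. Hence $\operatorname{diam}A\lesssim1/r$, and \eqref{eq:area} finishes the proof.
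\end{proof}

\section{Proof of Theorem \ref{thm:str}}\label{sec:str}
Fix $T>0$ and a nonempty finite set $\Lambda\subset\Z$, and put
\[
Q=[0,2\pi]\times[0,T],\qquad L=1+T\log(2+\#\Lambda).
\]
The theorem will follow from an estimate for two separated waves.

\begin{proposition}[Broad estimate]\label{prop:broad}
Let $I_1,I_2$ be intervals with $\dist(I_1,I_2)\ge\max(\#I_1,\#I_2)$. For $j=1,2$, let $u_j$ be a unit wave with frequencies in $\Lambda\cap I_j$. Then
\[
\int_Q\min(|u_1|,|u_2|)^6\lesssim L.
\]
\end{proposition}

We deduce the theorem first, and prove the proposition afterwards.

\subsection{Reducing to the broad estimate}
Let $K$ be the supremum of $\norm{u}_{L^6(Q)}$ over unit waves with frequencies in $\Lambda$. It is finite because $\Lambda$ is finite. We must show that $K^6\lesssim L$.

\begin{lemma}\label{lem:pair}
Let $u$ be a unit wave with frequencies in $\Lambda$, and let $\tau,\tau'$ be intervals with $\dist(\tau,\tau')\ge\#\tau$. Then
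\[
\int_Q|u_\tau^2u_{\tau'}|^2\lesssim L^{1/3}K^4.
\]
\end{lemma}

\begin{proof}
Cut $\tau'$ into consecutive intervals $\theta$ of $\#\tau$ points each, the last one possibly shorter. If $u_\tau$ and $u_\theta$ are nonzero, Proposition~\ref{prop:broad} applies to $u_1=m(\tau)^{-1/2}u_\tau$ and $u_2=m(\theta)^{-1/2}u_\theta$. Since
\[
|u_1|^4|u_2|^2\le\min(|u_1|,|u_2|)^2\max(|u_1|,|u_2|)^4
\]
and $\int_Q\max(|u_1|,|u_2|)^6\le2K^6$, H\"older's inequality gives
\[
\int_Q|u_\tau^2u_\theta|^2\lesssim L^{1/3}K^4\,m(\tau)^2m(\theta).
\]
The spatial frequencies of $u_\tau^2u_\theta$ lie in $\tau+\tau+\theta$, and each integer belongs to at most three of these sets. By Parseval's identity in $x$ we may sum over $\theta$, and $m(\tau)^2\sum_\theta m(\theta)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:str}]
Let $u$ be a unit wave with frequencies in $\Lambda$. Apply Lemma~\ref{lem:part} with $q=6^3$ on an interval containing $\Lambda$, and let $F=\max_{\tau\in\mathcal P_q}|u_\tau|$. If $\tau$ is a single point, then $|u_\tau|\le1$. The other caps have mass at most $1/q$, so
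\begin{equation}\label{eq:narrow}
\int_QF^6\le2\pi T+K^6\sum_{m(\tau)\le1/q}m(\tau)^3\le2\pi T+(K/6)^6.
\end{equation}
We claim that, pointwise,
\begin{equation}\label{eq:bn}
|u|\le3F+3q\sum_{\substack{\tau,\tau'\in\mathcal P_q\\ \dist(\tau,\tau')\ge\#\tau}}|u_\tau^2u_{\tau'}|^{1/3}.
\end{equation}
This is clear if there are at most three caps. Otherwise, select the four caps whose waves have the largest modulus at the given point, and let $\tau$ be a shortest one among them. Two of the other three lie on the same side of $\tau$. Let $\tau'$ be the farther of these two. The nearer one has at least $\#\tau$ points, so $\dist(\tau,\tau')\ge\#\tau$. Every cap outside the top three contributes at most $\min(|u_\tau|,|u_{\tau'}|)\le|u_\tau^2u_{\tau'}|^{1/3}$ to $|u|$, and \eqref{eq:bn} follows.

The sum in \eqref{eq:bn} has a bounded number of terms. Take $L^6(Q)$ norms, use \eqref{eq:narrow} and Lemma~\ref{lem:pair}, and take the supremum over $u$. We obtain
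\[
K\le3(2\pi T)^{1/6}+\tfrac12K+CL^{1/18}K^{2/3}.
\]
Since $K$ is finite and $T\lesssim L$, this gives $K\lesssim L^{1/6}$.
\end{proof}

\subsection{Broad estimate}
Let $u_1,u_2$ be as in Proposition~\ref{prop:broad}, and put $D=\dist(I_1,I_2)$. For $c\in\Z$, the Galilean transformation $u\mapsto e^{i(cx-c^2t)}u(x-2ct,t)$ shifts all frequencies by $c$. Applied to both waves, it preserves the integral in the proposition. We may therefore assume $I_1,I_2\subset[-3D,3D]$.

For $q\ge1$, apply Lemma~\ref{lem:part} to $u_j$ on $I_j$. Denote the pieces by $u_{j,\tau}$, and put $g_{j,q}=\sum_\tau|u_{j,\tau}|^2$. The next lemma is the main step of the paper.

\begin{lemma}[Superlevel set bound]\label{lem:level}
Let $J=[-\pi/D,T+\pi/D]$. There is an absolute constant $C_0\ge1$ such that for every $q\ge1$ the set
\[
U_q=\{z\in Q:\min(|u_1(z)|,|u_2(z)|)^2>C_0q\}
\]
satisfies
\[
q^2|U_q|\lesssim\sum_{j=1}^2\int_{\T\times J}(g_{j,q}-1)^2.
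\]
\end{lemma}

\begin{proof}
Let $g=g_{1,q}+g_{2,q}$. This function is continuous and nonnegative, and it has mean $2$ over $\T$ at every time.

\emph{Step 1: a stopping box.} Let $z\in U_q$. If $C_0\ge12$, Cauchy--Schwarz gives $g(z)\ge|u_1(z)|^2/(3q)>4$. On the other hand, for $\rho\ge\pi$ an interval of length $2\rho$ is covered by $\lceil\rho/\pi\rceil<2\rho/\pi$ periods, so the average of $g$ over $B(z,\rho)$ is less than $4$. By continuity there is a largest $r\in(0,\pi)$ for which the average of $g$ over $B=B(z,r)$ equals $4$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cost}
4|B|\le\int_B(g-2)^2.
\end{equation}
The average of $g$ over $2^lB$ is at most $4$ for every $l\ge0$. The rapid decay of $\eta$ therefore gives
\begin{equation}\label{eq:stop}
\sum_{j,\tau}\norm{u_{j,\tau}}_B^2=\frac1{|B|}\int_{\R^2}|\eta_B|^2g\lesssim\sum_{l\ge0}\frac{2^{-3l}}{|B|}\int_{2^lB}g\lesssim1.
\end{equation}

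\emph{Step 2: short and long caps.} Write $u_j=v_j+w_j$, where $v_j$ collects the caps with $\#\tau>1/r$ and $w_j$ collects the others. On $5B$, Cauchy--Schwarz, Lemma~\ref{lem:local}(a) and \eqref{eq:stop} give
\[
|w_j|^2\le3q\sum_{\#\tau\le1/r}|u_{j,\tau}|^2\le C_1q,
\]
where $C_1$ is absolute and does not depend on $C_0$. Fix $C_0=\max(12,4C_1)$. Then $|v_j|\ge\frac12\sqrt{C_0q}\ge\sqrt q$ on $U_q\cap5B$. Moreover, $\norm{v_j}_B\lesssim1$ by Lemma~\ref{lem:local}(b) and \eqref{eq:stop}. Using Lemma~\ref{lem:local}(c) and then \eqref{eq:cost}, we find
\begin{equation}\label{eq:onebox}
q^2|U_q\cap5B|\le\int_{5B}|v_1v_2|^2\lesssim|B|\le\int_B(g-2)^2.
\end{equation}

\emph{Step 3: covering.} The stopping boxes are balls of one norm, and their radii are less than $\pi$. By the Vitali covering lemma, they contain a countable disjoint family whose dilates $5B$ cover $U_q$. All stopping boxes lie in $[-\pi,3\pi]\times J$. Summing \eqref{eq:onebox} over the family gives $q^2|U_q|\lesssim\int_{\T\times J}(g-2)^2$. Finally, $(g-2)^2\le2\sum_j(g_{j,q}-1)^2$.
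\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:broad}]
The wave $u_1$ has at most $\nu=\min(D,\#\Lambda)$ frequencies. Hence $|u_1|^2\le\nu$, and $U_q$ is empty for $q>\nu$. Let $2^k\le\nu<2^{k+1}$. Lemmas~\ref{lem:level} and~\ref{lem:var} give
\[
\int_Q\min(|u_1|,|u_2|)^6\lesssim T+\sum_{\substack{q\le2^k\\ q\text{ dyadic}}}q^3|U_q|\lesssim1+(k+1)\Bigl(T+\frac{2\pi}D\Bigr).
\]
This is $O(L)$, because $k+1\le2^k\le D$ and $k+1\lesssim\log(2+\#\Lambda)$.
\end{proof}

\section{Strichartz Estimates with a Forcing Term}\label{sec:forced}
We use the Christ--Kiselev lemma \cite{CK} in the following form (see \cite[Lemma 2.4]{Tao}). Let $X,Y$ be Banach spaces and $1\le p_1<p_2<\infty$. Let $W(t,t')$ be a continuous kernel with values in the bounded operators from $X$ to $Y$. If $G\mapsto\int_JW(t,t')G(t')\,dt'$ is bounded from $L^{p_1}(J;X)$ to $L^{p_2}(J;Y)$, then restricting the integral to $t'<t$ increases its norm by at most a factor depending on $p_1$ and $p_2$.

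\begin{lemma}\label{lem:forced}
Let $N\ge2$, and let $J=[t_0,t_1]$ have length at most $1/\log N$. Suppose that $w\in C(J;H^1)$ solves $i\partial_tw+\partial_x^2w=G$ with $G\in C(J;L^2)$. Then, with space-time norms taken over $\T\times J$,
\[
\norm{w}_{L^\infty_tL^2_x}+\norm{w}_{L^6_{t,x}}\lesssim\norm{w(t_0)}_2+\norm{G}_{L^{6/5}_{t,x}}+N^{-2}\norm{w}_{L^\infty_tH^1_x}.
\]
\end{lemma}

\begin{proof}
We may take $t_0=0$. Let $P=P_{N^3}$. By the embedding $H^{1/3}(\T)\subset L^6(\T)$, both the $L^2$ and the $L^6$ norm of $(1-P)w(t)$ are $O(N^{-2}\norm{w(t)}_{H^1})$. Since $|J|\lesssim1$, it remains to estimate
\[
Pw(t)=S(t)Pw(0)-i\int_0^tS(t-t')PG(t')\,dt'.
\]
By Theorem~\ref{thm:str}, the operator $\mathcal E\phi=S(t)P\phi$ has norm $O(1)$ from $L^2(\T)$ to $L^6(\T\times J)$. This handles the first term. Applying $\mathcal E^*$ to the restriction of $G$ to $[0,t]$ bounds the integral in $L^\infty_tL^2_x$. Applying the Christ--Kiselev lemma to $\mathcal E\mathcal E^*\colon L^{6/5}_{t,x}\to L^6_{t,x}$ bounds it in $L^6_{t,x}$.
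\end{proof}

\section{Proof of Theorem \ref{thm:gwp}}\label{sec:gwp}

\subsection{Local well-posedness}\label{sec:local}
We recall Bourgain's local theory, with persistence of regularity. Here $X^{s,b}$ is the space with norm $\norm{S(-t)u}_{H^b_tH^s_x}$, restricted to the time interval in question, and $b>1/2$ is sufficiently close to $1/2$. It embeds in $C_tH^s_x$.

\begin{proposition}[Bourgain \cite{Bo}]\label{prop:lwp}
Given $0<\sigma\le s$ and $R>0$, there is a time $T_0=T_0(\sigma,s,R)>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\norm{u_0}_{H^\sigma}\le R$, then \eqref{NLS} has a unique solution in $X^{\sigma,b}$ on $[0,T_0]$, and its mass is conserved. The solution map is Lipschitz from this ball to $C([0,T_0];H^\sigma)$.
\item[(b)] If in addition $u_0\in H^s$, then $u\in X^{s,b}$, and $\norm{u(t)}_{H^s}\lesssim_{\sigma,s}\norm{u_0}_{H^s}$ on $[0,T_0]$. If $s\ge1$, the energy is conserved.
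\end{enumerate}
\end{proposition}

Both parts come from the same contraction. It rests on the estimate
\[
\norm{u_1\overline{u_2}u_3\overline{u_4}u_5}_{X^{\sigma,-b'}}\lesssim_\sigma\prod_{j=1}^5\norm{u_j}_{X^{\sigma,b}}
\]
for some $0<b'<1-b$. For (b), one moves the extra $s-\sigma$ derivatives onto the factor of highest frequency, which gives $\norm{|u|^4u}_{X^{s,-b'}}\lesssim_{\sigma,s}\norm{u}_{X^{\sigma,b}}^4\norm{u}_{X^{s,b}}$.

\subsection{Growth of differences}

\begin{lemma}\label{lem:stab}
There are absolute constants $\delta\in(0,1)$ and $\kappa>0$ such that the following holds for every $N\ge2$. Let $u,v$ solve \eqref{NLS} with data that have frequencies in $[-2N,2N]$ and $L^2$ norm at most $\delta$. Then $u$ and $v$ exist for all $t\ge0$, and
\begin{align}
\norm{u(t)}_{H^1}+\norm{v(t)}_{H^1}&\lesssim\delta N,\label{eq:H1}\\
\norm{u(t)-v(t)}_2&\lesssim N^{\kappa t}\bigl(\norm{u(0)-v(0)}_2+N^{-1}\bigr).\label{eq:L2}
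\end{align}
\end{lemma}

\begin{proof}
The Gagliardo--Nirenberg inequality gives $\norm{f}_6^6\lesssim\norm{f}_2^4\norm{f}_{H^1}^2$. So if $\delta$ is small and $\norm{f}_2\le\delta$, then $E(f)+\norm{f}_2^2\sim\norm{f}_{H^1}^2$ for either sign $\mu$. The conservation laws and Proposition~\ref{prop:lwp} now yield global existence and \eqref{eq:H1}.

Let $J=[t_0,t_1]\subset[0,\infty)$ have length at most $1/\log N$, and let $w=u-v$. By Lemma~\ref{lem:forced}, H\"older's inequality and \eqref{eq:H1}, we have on $\T\times J$
\begin{equation}\label{eq:diff}
\norm{w}_{L^\infty_tL^2_x}+\norm{w}_{L^6}\le C_2\Bigl(\norm{w(t_0)}_2+\frac\delta N+\bigl(\norm{u}_{L^6}^4+\norm{v}_{L^6}^4\bigr)\norm{w}_{L^6}\Bigr),
\end{equation}
with $C_2$ absolute. Decrease $\delta$ so that $C_2(3C_2\delta)^4\le1/4$.

First apply \eqref{eq:diff} with $v$ replaced by the zero solution. It shows that $y(t)=\norm{u}_{L^6(\T\times[t_0,t])}$ satisfies $y\le C_2(2\delta+y^5)$ on $J$. This inequality excludes the value $3C_2\delta$. Since $y$ is continuous and $y(t_0)=0$, we get $\norm{u}_{L^6(\T\times J)}\le3C_2\delta$. The same bound holds for $v$.

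The last term of \eqref{eq:diff} is therefore at most $\frac12\norm{w}_{L^6}$ and can be absorbed. It follows that $\norm{w(t)}_2+\delta/N$ grows on $J$ by a factor of at most $2C_2+1$. The interval $[0,t]$ splits into at most $1+t\log N$ such intervals, which proves \eqref{eq:L2} with $\kappa=\log(2C_2+1)$.
\end{proof}

\subsection{Proof of Global Well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Take $\delta$ and $\kappa$ from Lemma~\ref{lem:stab}. Let $s>0$ and $R\ge1$, and suppose that $\norm{u_0}_2\le\delta$ and $\norm{u_0}_{H^s}\le R$. Put
\[
s_0=\min(s,1),\qquad\sigma=\frac{s_0}4,\qquad T_*=\frac{s_0}{2\kappa}.
\]
For dyadic $N\ge2$, let $u_N$ be the global solution with data $P_Nu_0$. Since $\norm{P_{2N}u_0-P_Nu_0}_2\lesssim RN^{-s_0}$, the bound \eqref{eq:L2} gives
\[
\norm{u_{2N}(t)-u_N(t)}_2\lesssim RN^{-s_0/2}\qquad(0\le t\le T_*).
\]
Interpolating with \eqref{eq:H1} and using $1-\sigma\ge3/4$, we obtain
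\[
\norm{u_{2N}(t)-u_N(t)}_{H^\sigma}\lesssim RN^{\sigma-(1-\sigma)s_0/2}\le RN^{-s_0/8}\qquad(0\le t\le T_*).
\]
This is summable over dyadic $N$, and $u_2$ is bounded in $H^1$. Hence there is $R'\lesssim_sR$ such that $\norm{u_N(t)}_{H^\sigma}\le R'$ for all $N$ and all $t\in[0,T_*]$.

Let $T_0=T_0(\sigma,s,R')$. Suppose that the solution $u$ with data $u_0$ exists in $H^s$ up to a time $t_1\le T_*$, and that $u_N(t_1)\to u(t_1)$ in $H^\sigma$. This is true for $t_1=0$. Then $\norm{u(t_1)}_{H^\sigma}\le R'$, so Proposition~\ref{prop:lwp} continues $u$ in $H^s$ to the time $t_1+T_0$. On the new interval, $u_N\to u$ in $H^\sigma$ by part (a), and the $H^s$ norm of $u$ grows by a bounded factor by part (b). After at most $1+T_*/T_0$ steps we reach $T_*$, with a bound for $\sup_{[0,T_*]}\norm{u(t)}_{H^s}$ that depends only on $s$ and $R$.

The time $T_*$ does not depend on $R$, and $\norm{u(T_*)}_2\le\delta$ by conservation of mass. We may therefore repeat the argument from $T_*$, $2T_*$, and so on. Thus $u$ exists for all positive times, and for every $T>0$,
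\[
\sup_{0\le t\le T}\norm{u(t)}_{H^s}\le C(s,R,T).
\]
Given this bound, finitely many applications of Proposition~\ref{prop:lwp}(a) with $\sigma=s$ give uniqueness on $[0,T]$. They also show that $u_0\mapsto u$ is Lipschitz from $\{\norm{u_0}_2\le\delta,\ \norm{u_0}_{H^s}\le R\}$ to $C([0,T];H^s)$. Every datum in $H^s$ with $\norm{u_0}_2\le\delta/2$ is an interior point of such a set, so the theorem holds with the constant $\delta/2$. Negative times follow from the symmetry $u(x,t)\mapsto\overline{u(x,-t)}$.
\end{proof}

\end{document}
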